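# The Guarded Fragment with Well-Quasi-Ordered Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equality-free Guarded Fragment (GF) remains decidable in the presence of nested equivalence relations. We ask which other built-in relations it tolerates. In our setting, elements carry data values from a hereditary class of relational structures, formulas compare these values, and Horn constraints may restrict the data and the unary predicates. For every class with relations of arity at most two, we prove that satisfiability is decidable if and only if the class is labelled well-quasi-ordered. The positive half holds for the larger Triguarded Fragment with constants, and it covers hierarchies of unbounded depth. For such hierarchies we also decide finite satisfiability, and we show that both problems are Ackermann-hard with three variables.

## 1 Introduction

Ontologies and database constraints often concern objects filed in a hierarchy: employees in units, documents in folders, hosts in subnets. When the hierarchy has a fixed list of named levels, nested equivalence relations describe it. Folders, however, can be nested to any depth, and statements about them refer to the ancestor relation. Other applications compare priorities or time stamps. In each case some symbols have a prescribed meaning that a decidable logic cannot axiomatise by itself. Whether the logic stays decidable has usually been settled for one kind of relation at a time.

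**Previous work.** The Guarded Fragment [2] is decidable, but it becomes undecidable with transitive relations [15], unless they occur only as guards [27]. Without equality it extends to the decidable Triguarded Fragment (TGF) [25], which has the finite model property [17].

Fiuk [10] proved that equality-free GF with freely used nested equivalences has the finite model property and is Tower-complete. He also proved that two unrelated equivalences make it undecidable. His decision procedure removes the levels one by one, starting from the finest, and so it does not apply when their number is unbounded.

### 1.1 Our Contribution

We identify the combinatorial property that separates these two cases, and show that it governs all binary built-in relations.

**Data classes.** Let $\tau$ be a finite relational signature. A *data class* is a class $\mathcal C$ of finite $\tau$-structures closed under isomorphism and substructures. It is *binary* if all arities are at most two. A possibly infinite structure is *over* $\mathcal C$ if the finite substructures of its $\tau$-reduct belong to $\mathcal C$.

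*Labels* are additional unary predicates. The class $\mathcal C$ is *labelled well-quasi-ordered* (labelled wqo) if, for each finite set of labels, every infinite sequence of labelled members contains one that embeds into a later one.

**The logic.** Besides $\tau$, formulas use *free* relation symbols and constants. A *model* consists of a structure $\mathfrak A$ for the free symbols, a structure $\mathfrak D$ over $\mathcal C$, and a map $d\colon A\to D$. We may always assume that $d$ is onto. The *data atoms* are $R(\bar x)$ for $R\in\tau$, which means $\mathfrak D\models R(d(\bar x))$, and $x\approx y$, which means $d(x)=d(y)$. Equality of elements is excluded, since together with $\approx$ it causes undecidability [10, 13].

**Definition 1.** The formulas of $\mathrm{TGF}[\mathcal C]$ are built from free literals and data literals by $\wedge$, $\vee$, $\exists$, and two kinds of universal quantification:

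1. $\forall\bar x\,(\gamma\to\psi)$, where the free atom $\gamma$ contains $\bar x$ and all free variables of $\psi$;
2. $\forall x\,\psi$, where $\psi$ has at most two free variables.

We write $\mathrm{GF}[\mathcal C]$ for equality-free GF in which guards are free atoms or binary data atoms. In negation normal form it is contained in $\mathrm{TGF}[\mathcal C]$. Unguarded existential quantifiers are harmless in both logics, because they can be given fresh guards.

**Definition 2.** A *constraint* is a finite set of constant-free, universally quantified implications $\lambda_1\wedge\dots\wedge\lambda_r\to H$. Each $\lambda_i$ is a data literal, a unary free literal, or an atom over a *private* predicate. The head $H$ is $\bot$ or a private atom with distinct variables. A model satisfies the constraint if the private predicates, which occur nowhere else, can be interpreted so that the implications hold.

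A constraint without private predicates is *first-order*. These are just the universal sentences over data atoms and unary predicates, with any number of unguarded variables. The logics $\mathrm{GF}^+[\mathcal C]$ and $\mathrm{TGF}^+[\mathcal C]$ consist of conjunctions of a sentence and a constraint.

**Hierarchies.** A *forest* is a strict partial order in which the predecessors of each element form a chain. A *$K$-directed forest* has disjoint relations $<_1,\dots,<_K$ whose union $<$ is a forest, and in which $x<_i y<z$ implies $x<_i z$. One may read $x<_i y$ as "$y$ lies in the folder $x$, under an entry of kind $i$". The finite $K$-directed forests form the data class $\mathcal F_K$.

**Lower bound.** Unbounded depth takes the complexity far beyond Tower.

**Theorem 3.** *With $K$ part of the input, satisfiability and finite satisfiability are Ackermann-hard for constant-free three-variable sentences of $\mathrm{TGF}[\mathcal F_K]$.*

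**Upper bound.** Call $\mathcal C$ *finitely axiomatised* if it consists of the finite models of a universal sentence. Call it *tree-definable* if there are first-order formulas $\eta_R$, for $R\in\tau$, such that each member of $\mathcal C$ is defined by them on some subset of a finite labelled forest.

**Theorem 4.** *Let $\mathcal C$ be a data class of any arity that is labelled wqo, finitely axiomatised and tree-definable. Then satisfiability is decidable for $\mathrm{TGF}^+[\mathcal C]$.*

The proof shows that, after a change of model, all information carried by the free relations becomes definable from the data and finitely many labels.

Over forests, $\forall x\exists y\;x<y$ has only infinite models, so finite satisfiability is a separate problem. We solve it with a Ramsey theorem for trees.

**Theorem 5.** *With $K$ part of the input, satisfiability and finite satisfiability are decidable for $\mathrm{TGF}^+[\mathcal F_K]$.*

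**Dichotomy.** Our main result has no effectiveness or structural assumption on the class. Its proof also uses recent graph theory of Dumas and Lopez [8] and of Duron, Mählmann and Toruńczyk [9].

**Theorem 6.** *Let $\mathcal C$ be any binary data class.*

1. *If $\mathcal C$ is labelled wqo, then satisfiability is decidable for $\mathrm{TGF}^+[\mathcal C]$.*
2. *Otherwise satisfiability and finite satisfiability are undecidable already for $\mathrm{GF}^+[\mathcal C]$, with one fixed constraint. For graph classes of bounded clique-width, this constraint can be taken first-order.*

### 1.2 Overview of Technical Sections

*Section 2* fixes notation and introduces rule systems.

*Section 3* gives examples.

*Section 4* proves the lower bound (Theorem 3).

*Section 5* proves decidability of satisfiability (Theorem 4).

*Section 6* treats finite satisfiability (Theorem 5).

*Section 7* proves the dichotomy (Theorem 6).

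*Sections 8 and 9* discuss related work and open questions.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $[0,n]=\{0,\dots,n\}$. Structures are non-empty. Embeddings preserve and reflect all relations, and a *copy* is the image of an embedding.

**Well-quasi-orders.** A set is *directed* if it is non-empty and any two of its members have an upper bound in it. An *ideal* is a directed downward-closed set. We use the following standard facts about a wqo.

- **(W1)** Increasing chains of upward-closed sets stabilise. Equivalently, inclusion is well-founded on downward-closed sets.
- **(W2)** Every downward-closed set is a finite union of ideals. An ideal covered by finitely many downward-closed sets lies in one of them.
- **(W3)** A finite product of wqos is a wqo, and its ideals are the products of ideals.

**Terms.** Let $K\ge2$. A *term* is a finite tree over a finite alphabet whose letters have arity $0$ or $K$. We put $x<_i y$ when $y$ lies in the $i$-th subtree of $x$. Embeddings of terms preserve meets, that is, greatest common ancestors. Terms are wqo under embeddings [16, 18].

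The members of $\mathcal F_K$ are the substructures of terms, with the letters forgotten. The class $\mathcal F_1$ is the part of $\mathcal F_2$ in which $<_2$ is empty. Hence every $\mathcal F_K$ is labelled wqo.

**Rule systems.** A *rule system* speaks directly about a structure over $\mathcal C$. It may use $\tau$, equality, labels, and *auxiliary* predicates. It is a finite set of sentences
$$\forall\bar x\,\big(X(\bar x)\to\psi(\bar x)\big)\qquad\text{and}\qquad\forall\bar x\,\psi(\bar x),$$
called *conditional* and *unconditional* rules. Here $X$ is auxiliary, $\bar x$ is a non-empty tuple of distinct variables, and $\psi$ is an existential formula in which auxiliary predicates occur only positively. We often omit the universal quantifiers. An implication whose premise is quantifier-free and has no auxiliary predicates counts as an unconditional rule.

## 3 Application in Ontology Languages

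**Example (delegated access).** We adapt the access policy of [10] to an organisation whose units form a tree of unknown depth. The data value of an entity is its unit, and $x\le y$ abbreviates $x<y\vee x\approx y$. The sentence
$$\forall u,p\,\big(\mathrm{access}(u,p)\to\exists a\,(\mathrm{grant}(a,u)\wedge\mathrm{manages}(a,p)\wedge a\le u\wedge a\le p)\big)$$
requires access to be granted by a manager of the document whose unit contains both the user and the document. A first-order constraint can add that no three auditors belong to pairwise incomparable units.

By Theorem 5, consistency and finite consistency of such policies are decidable. The same holds for the description logic of [10, Section 3], with $\le$ as the distinguished role.

**Other data.** By the theorems of Higman and Kruskal, nested equivalences, linear orders, cographs and series-parallel orders are labelled wqo. Theorem 6 applies to all of them. Structures with two unrelated equivalences are not labelled wqo, since they contain alternating paths of every length, whose ends can be labelled.

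For a ternary example, take an arbitrarily long chain of nested equivalences and keep only the relation "some level relates $x$ to $y$ but not to $z$". The resulting structures are the finite $C$-sets [1]. They are finitely axiomatised, tree-definable, and labelled wqo by Kruskal's theorem. Thus Theorem 4 applies.

## 4 Non-Primitive-Recursive Lower Bound

A *program* is a rule system over some $\mathcal F_K$ whose rules have the forms $X(\bar x)\to\exists z\,\psi$ and $\forall x,y\,\exists z\,\psi$. Here $\bar x$ is $x$ or $x,y$, and $\psi$ is quantifier-free. We also write nested existential subformulas with at most two free variables, since these can be named by fresh auxiliary predicates.

A program becomes a three-variable sentence of $\mathrm{TGF}[\mathcal F_K]$ if we replace $=$ by $\approx$ and require $\approx$-equivalent elements to have the same labels. This preserves satisfiability and finite satisfiability. In one direction take $d$ to be the identity. In the other, take the images of all predicates under $d$ and use positivity.

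### 4.1 Implementing Large Counters

As in [10], we build large counters from smaller ones. The new point is that one counter can determine how many times the construction is repeated.

Let $v$ be a partial map from a structure to $[0,N-1]$. Predicates $Z,S,M$ are *sound* for $v$ if
$$Z(x)\Rightarrow v(x)=0,\qquad S(x,y)\Rightarrow v(y)=v(x)+1,\qquad M(x)\Rightarrow v(x)=N-1,$$
with all displayed values defined. They are *exact* if the converses hold too.

**Definition 7.** Let $f$ be a function on the positive integers. An *$f$-amplifier* is a program with a label $O$, auxiliary *inputs* $Z,S,M$ and auxiliary *outputs* $Z^\circ,S^\circ,M^\circ$, such that the following hold for every $N\ge1$.

- **(A1)** In any model whose inputs are sound for a total map $v\colon D\to[0,N-1]$, the outputs are sound for some map $v^\circ\colon O\to[0,f(N)-1]$.
- **(A2)** There are finite labelled trees $T_0,\dots,T_{f(N)-1}$, called *numerals*. Each has $O$ exactly at its root and carries a map $v$ onto $[0,N-1]$. Every disjoint union of copies of numerals in which all numerals occur expands to a model with exact inputs and outputs, where $v^\circ$ sends the root of each copy of $T_j$ to $j$.

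We use two comparison predicates:
$$\begin{aligned}
\mathit{Eq}(x,y)&\to(Z(x)\wedge Z(y))\vee\exists x'\big(S(x',x)\wedge\exists y'(S(y',y)\wedge \mathit{Eq}(x',y'))\big),\\
\mathit{Lt}(x,y)&\to\exists z\,\big(S(z,y)\wedge(\mathit{Eq}(x,z)\vee \mathit{Lt}(x,z))\big).
\end{aligned}$$
For sound inputs, induction on $v(y)$ shows that they imply $v(x)=v(y)$ and $v(x)<v(y)$, respectively. For exact inputs and surjective $v$, the true comparisons satisfy these rules. We write $\mathit{Ne}(x,y)$ for $\mathit{Lt}(x,y)\vee\mathit{Lt}(y,x)$.

**Lemma 8.** *There is an amplifier for $N\mapsto2^N$.*

*Proof.* We use one direction and a label $B$, and write $B^1=B$ and $B^0=\neg B$. The unconditional rules are
$$\neg(x<y\wedge O(y)),\qquad (B(x)\leftrightarrow B(y))\vee \mathit{Ne}(x,y)\vee\exists z\,(O(z)\wedge z\le x\wedge z\not\le y).$$
Put $x\lessdot y:=x<y\wedge S(x,y)$. For $b,c\in\{0,1\}$ add
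$$\begin{aligned}
\mathit{All}_b(x)&\to B^b(x)\wedge\big(M(x)\vee\exists z\,(x\lessdot z\wedge \mathit{All}_b(z))\big),\\
\mathit{Add}_c(x,y)&\to\bigvee_{b\in\{0,1\}}\big(B^b(x)\wedge B^{b\oplus c}(y)\wedge\kappa_{b\cdot c}(x,y)\big),
\end{aligned}$$
where $\kappa_c(x,y)$ is $\exists x'\big(x\lessdot x'\wedge\exists y'(y\lessdot y'\wedge \mathit{Add}_c(x',y'))\big)$, with the extra disjunct $M(x)$ when $c=0$. The output rules are
$$\begin{aligned}
Z^\circ(x)&\to O(x)\wedge Z(x)\wedge \mathit{All}_0(x),\\
M^\circ(x)&\to O(x)\wedge Z(x)\wedge \mathit{All}_1(x),\\
S^\circ(x,y)&\to O(x)\wedge O(y)\wedge Z(x)\wedge Z(y)\wedge \mathit{Add}_1(x,y).
\end{aligned}$$

For (A1), let $r\in O$. By the first rule, $r$ is the only $O$-node that is $\le$ a given $x\ge r$. By the second, nodes $x,y\ge r$ with equal values agree on $B$. Let bit $i$ of $v^\circ(r)$ be $1$ iff some $x\ge r$ with $v(x)=i$ has label $B$. Each recursive step of $\mathit{All}$ or $\mathit{Add}$ raises $v$ by one, so the recursion must stop, and it can stop only at $N-1$. The output rules therefore inspect every bit. They check that the number is zero, that it is maximal, and that one is added without overflow, respectively.

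For (A2), let $T_j$ be a chain with values $0,\dots,N-1$ that carries the bits of $j$. Give the auxiliary predicates their evident meanings. ∎

**Lemma 9.** *From an $f$-amplifier $\Pi$ one can compute in polynomial time an amplifier $\Pi'$ for $N\mapsto f^N(1)$.*

*Proof.* We add a direction $<_*$, a label $O'$, and new inputs $Z',S',M'$ with comparisons $\mathit{Eq}',\mathit{Lt}',\mathit{Ne}'$. The new input value of a node is its *level*. Put $N_0=1$ and $N_{i+1}=f(N_i)$. Level $i$ will run $\Pi$ on an input counter of size $N_i$.

Let $\mathit{Att}(x,z)$ abbreviate $x<_*z\wedge O(z)\wedge S'(z,x)$. Besides the comparison rules, $\Pi'$ has the following rules.

1. The rules of $\Pi$, with each $\exists z\,\psi$ replaced by $\exists z\,(\mathit{Eq}'(x,z)\wedge\psi)$. Unconditional rules also receive the disjunct $\mathit{Ne}'(x,y)$.
2. $x<_*y\to \mathit{Lt}'(y,x)$.
3. $O(x)\wedge O(y)\wedge x\ne y\to \mathit{Ne}'(x,y)\vee M'(x)\vee\exists z\,(S'(x,z)\wedge z<_*x\wedge z\not<_*y)$.
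4. Rules for the old inputs:
$$\begin{aligned}
Z(x)&\to Z'(x)\vee\exists z\,(\mathit{Att}(x,z)\wedge Z^\circ(z)),\\
M(x)&\to Z'(x)\vee\exists z\,(\mathit{Att}(x,z)\wedge M^\circ(z)),\\
S(x,y)&\to\exists x'\big(\mathit{Att}(x,x')\wedge\exists y'(\mathit{Att}(y,y')\wedge S^\circ(x',y'))\big).
\end{aligned}$$
5. $O'(x)\to O(x)\wedge M'(x)$. Each new output implies the corresponding old output, and implies that its arguments have label $O'$.

*(A1).* Let $\mathfrak D_i$ be the restriction of a model to level $i$. By rule 2 it has no $<_*$-edges. By rule 1 it satisfies $\Pi$, unless it is empty.

We claim that each $x\in D_i$ has at most one $O$-node $z\in D_{i-1}$ with $x<_*z$. Suppose that $z\neq z'$ are two. Rule 3 gives $w\in D_i$ with $w<_*z$ and $w\not<_*z'$. Then $w$ and $x$ are distinct predecessors of $z$, so they are comparable. Both reach $z$ in direction $*$, so $w<_*x$ or $x<_*w$. This contradicts rule 2.

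Let $v_0=0$. For $i>0$, let $v_i(x)=v_{i-1}^\circ(z)$ for this unique $z$, and let $v_i(x)=0$ if there is none. By rule 4, the old inputs on $\mathfrak D_i$ are sound for $v_i\colon D_i\to[0,N_i-1]$. So (A1) for $\Pi$ supplies $v_i^\circ$, and the induction continues. On an empty level both maps are empty. By rule 5, the restriction of $v^\circ_{N-1}$ to $O'$ is the required map.

*(A2).* The trees of level $0$ are the numerals of $\Pi$ for $N_0$. The $j$-th tree of level $i>0$ is the $j$-th numeral for $N_i$, where each node $x$ receives, in direction $*$, a copy of tree number $v(x)$ of level $i-1$. The new numerals are the trees of level $N-1$, with $O'$ at the root.

Consider a disjoint union in which all of them occur. Since the maps $v$ are onto, level $i$ is a disjoint union in which all numerals for $N_i$ occur. Expand each level by (A2) for $\Pi$, and interpret the new predicates exactly. Rule 3 is witnessed by the parent of $x$. The other rules hold by construction. ∎

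### 4.2 Complexity Lower Bound

Let $f_1(N)=2^N$ and $f_{j+1}(N)=f_j^N(1)$, so that $f_n(n)$ is a version of Ackermann's function. Consider whether a deterministic two-counter machine of size $n$, started with zero counters, halts with its counters always below $f_n(n)$. This problem and its complement are Ackermann-complete under primitive recursive reductions [26].

Compute an $f_n$-amplifier by Lemmas 8 and 9. Require each node to have exactly one of the new labels $V_0,\dots,V_{n-1}$, and add rules that make the inputs sound for the resulting map.

For each state $q$ take a binary predicate $Q_q$. Require $\exists z\,(Z^\circ(z)\wedge Q_{q_0}(z,z))$ for the initial state, and $Q_q(x,y)\to\bot$ for the halting state. An increment and a test-and-decrement of the first counter become
$$\begin{aligned}
Q_q(x,y)&\to M^\circ(x)\vee\exists z\,(S^\circ(x,z)\wedge Q_{q'}(z,y)),\\
Q_q(x,y)&\to(Z^\circ(x)\wedge Q_{q'}(x,y))\vee\exists z\,(S^\circ(z,x)\wedge Q_{q''}(z,y)).
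\end{aligned}$$
The second counter is treated symmetrically.

By (A1), every model represents each configuration reached before an overflow. So there is no model if the machine halts within the bound. Otherwise, take the union of the numerals and let the $Q_q$ list exactly those configurations. This is a finite model, and Theorem 3 follows.

## 5 Upper Bound

We first remove recursion from constraints and translate sentences into rule systems. We then show that the auxiliary predicates can be taken to be definable.

### 5.1 Normal Form and Atomic Types

**Lemma 10.** *If $\mathcal C$ is labelled wqo and finitely axiomatised, then from any constraint one can compute an equivalent first-order constraint.*

*Proof.* Treat $\bot$ as a nullary private predicate. The constraint holds iff its implications do not derive $\bot$. For each private $Y$, let $\delta^Y_n(\bar x)$ say that $Y(\bar x)$ has a derivation of height at most $n$. This is an existential formula over data atoms and unary atoms.

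Given a finite model and a tuple $\bar a$, label each data value by the combinations of unary predicates realised at it. Also mark $d(a_i)$ by $i$ and by the unary predicates of $a_i$. Since $\delta_n^Y$ is equality-free, its truth at $\bar a$ depends only on this labelled structure. Since it is existential, its truth is preserved by embeddings of such structures.

By (W1), for some $n$ all implications $\delta^Y_{n+1}\to\delta^Y_n$ hold in all finite models. Both sides are existential, so they hold in all models. The models form a finitely axiomatised first-order class, so we can find such an $n$ by enumerating proofs. The constraint is then equivalent to $\neg\delta_n^\bot$. ∎

**Lemma 11.** *From a sentence $\varphi$ of $\mathrm{TGF}[\mathcal C]$ and a first-order constraint $\nu$ one can compute a rule system $\Theta$ such that $\varphi\wedge\nu$ has a model iff $\Theta$ has a model over $\mathcal C$. The same equivalence holds for finite models.*

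*Proof.* Name each quantified subformula by a fresh free predicate, possibly nullary, and require that predicate to imply the subformula. This turns $\varphi$ into a conjunction of sentences
$$\forall\bar x\,(\gamma\to\exists y\,\psi)\qquad\text{and}\qquad\forall x_1,x_2\,\exists y\,\psi,$$
satisfiable over the same domains. Here $\psi$ is quantifier-free and the free atom $\gamma$ contains $\bar x$. Let $m\ge2$ bound the number of universal variables in a conjunct.

A *$k$-type* is a set of free atoms over $x_1,\dots,x_k$ and the constants. The type $\mathrm{tp}[\bar a]$ consists of the atoms true of $\bar a$. The tuple may contain repetitions and interpretations of constants. For a non-empty sequence $\bar\imath$ of distinct indices, $t|\bar\imath$ is the type that $t$ induces on the corresponding variables.

For each $k$-type $t$ with $1\le k\le m+1$, take a $k$-ary predicate $X_t$. It is a label if $k=1$ and auxiliary otherwise. Also take a label $P_c$ for each constant $c$. Below, $\alpha$ and $\beta$ range over $1$-types. The rules are as follows.

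- **(R1)** Some $X_\alpha$ is non-empty. Each $P_c$ holds of exactly one element, and this element satisfies $X_\alpha$ for some $\alpha$ in which $x_1$ and $c$ agree on unary predicates.
- **(R2)** $X_t(\bar v)\to X_{t|\bar\imath}(\bar v_{\bar\imath})$.
- **(R3)** $X_\alpha(v_1)\wedge X_\beta(v_2)\to\bigvee_t X_t(v_1,v_2)$, where $t$ ranges over the $2$-types with restrictions $\alpha$ and $\beta$.
- **(R4)** Take a conjunct, a $k$-type $t$ with $k\le m$, and a substitution $s$ of constants and variables among $x_1,\dots,x_k$ for the universal variables. If the conjunct has a guard $\gamma$, assume $\gamma s\in t$. Add
$$X_t(\bar v)\to\exists v_{k+1}\bigvee_{t'}\big(X_{t'}(\bar v,v_{k+1})\wedge\psi_{s,t'}\big),$$
where $t'$ ranges over the $(k+1)$-types that induce $t$ on $x_1,\dots,x_k$. To form $\psi_{s,t'}$, apply $s$, put $x_{k+1}$ for $y$, and evaluate free atoms in $t'$. In data atoms, replace $x_i$ by $v_i$, $\approx$ by $=$, and $c$ by an existentially quantified variable with label $P_c$.
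- **(R5)** Write $\nu=\forall z_1,\dots,z_r\,\nu_0$. For all $\alpha_1,\dots,\alpha_r$, the conjunction $\bigwedge_i X_{\alpha_i}(v_i)$ implies $\nu_0$, with unary atoms evaluated in the $\alpha_i$ and data atoms read on the $v_i$.

A model of $\varphi\wedge\nu$ gives a model of $\Theta$ on $d(A)$. Put $P_c=\{d(c)\}$ and $X_t=\{d(\bar a):\mathrm{tp}[\bar a]=t\}$.

*Model construction.* Conversely, let $\mathfrak D\models\Theta$. By (R2) and (R3), all types $t$ with $X_t\neq\emptyset$ agree on variable-free atoms. Following the chain construction of [10], we build a model from distinct constants, placed at the values marked by the $P_c$, and *unnamed* elements. The invariant is:

> $(\dagger)$ If $\bar b$ is a non-empty tuple of distinct unnamed elements that has length at most two or whose elements occur together in a fact, then $X_{\mathrm{tp}[\bar b]}(d(\bar b))$ holds.

Start with the constants and one unnamed element, using (R1). In each step, choose a conjunct and an assignment that satisfies its guard, if it has one. Make these choices fairly. Let $\bar b$ list the unnamed elements in the assignment. If there are none, let $\bar b$ be any single unnamed element.

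By $(\dagger)$ and (R4) we obtain a value $w$ and a type $t'$. Add a fresh element $e$ with $d(e)=w$ and $\mathrm{tp}[\bar b,e]=t'$. It witnesses the conjunct. For each other unnamed $b$, rules (R2) and (R3) supply a $2$-type $t$ that agrees with the $1$-types of $b$ and $e$ and satisfies $X_t(d(b),w)$. Assign $t$ to $(b,e)$. All other new atoms are false.

These choices are compatible and leave the old structure unchanged. By (R2) they preserve $(\dagger)$. The limit $\mathfrak B$ satisfies $\varphi$. It satisfies $\nu$ by (R5), where (R1) accounts for the constants.

*Finite models.* Suppose that $D$ is finite. Name its elements by fresh unary predicates, and replace the data atoms of $\varphi$ by Boolean combinations of these. Require every element to agree with some element of $\mathfrak B$ on all unary predicates, which is a one-variable sentence. The result is an ordinary equality-free TGF sentence with constants. It is satisfiable, so it has a finite model by [17].

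Reading $d$ off the fresh predicates gives a finite model of $\varphi$. It also satisfies $\nu$, because $\nu$ is universal and sees only data values and unary predicates. ∎

### 5.2 Definable Model Property

**Lemma 12.** *Let $\mathcal C$ be labelled wqo. If a rule system has a model over $\mathcal C$, then it has one in which every auxiliary predicate is defined by an existential formula over $\tau$ and the labels.*

The first part of the proof adapts Pouzet's construction of $\omega$-categorical structures from well-quasi-ordered ages [23].

*Proof.* Let $\mathfrak D$ be a model, and let $\mathfrak D_0$ be its reduct to $\tau$ and the labels. Call a labelled structure *admissible* if all its finite substructures embed into $\mathfrak D_0$. Admissibility is axiomatised by universal sentences, and admissible structures are over $\mathcal C$.

*Profiles.* Let $\mathcal A_k$ consist of the finite admissible structures with a distinguished $k$-tuple. Tuples can be marked by labels, so $\mathcal A_k$ is wqo. By (W2) it has finitely many maximal ideals, and every ideal lies in one of them.

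The *profile* of a $k$-tuple $\bar a$ in an admissible structure $\mathfrak E$ is the set of members of $\mathcal A_k$ that embed into $(\mathfrak E,\bar a)$. It is an ideal. For $F\in\mathcal A_k$, an existential formula $\theta_F(\bar x)$ says that $F$ belongs to the profile of $\bar x$.

Suppose that the profile of $\bar a$ lies in the maximal ideal $I$. Take the diagram of $\mathfrak E$, the axioms of admissibility, and the sentences $\theta_F(\bar a)$ for $F\in I$. Every finite part of this theory holds in a member of $I$, since $I$ is directed. By compactness, $\bar a$ has profile $I$ in an admissible extension of $\mathfrak E$. Its profile then remains $I$ in all further admissible extensions. Iterating and taking unions of chains, we obtain an admissible $\mathfrak E\supseteq\mathfrak D_0$ in which *every tuple has a maximal profile*.

For each maximal ideal $I$, use directedness to choose $F_I\in I$ outside all other maximal ideals. Any profile that contains $F_I$ is contained in $I$. In particular, $\theta_{F_I}$ defines the tuples of profile $I$ in $\mathfrak E$.

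For $\bar b$ in $\mathfrak D_0$ and $\bar a$ in $\mathfrak E$, write $\bar b\sqsubseteq\bar a$ if the profile of $\bar b$ in $\mathfrak D_0$ is contained in that of $\bar a$ in $\mathfrak E$. This relation has three properties.

1. *If $\bar b\sqsubseteq\bar a$, then the tuples satisfy the same literals, and corresponding subtuples, with repetitions allowed, are related by $\sqsubseteq$.* This follows from the definition of profiles.

2. *For each $\bar a$ there is $\bar b\sqsubseteq\bar a$.* Let $I$ be the profile of $\bar a$. Embed $F_I$ into $\mathfrak D_0$, and let $\bar b$ be the image of its distinguished tuple.

3. *If $\bar b\sqsubseteq\bar a$, then for each $\bar b'$ there is $\bar a'$ with $\bar b\bar b'\sqsubseteq\bar a\bar a'$.* Each finite substructure containing $\bar b\bar b'$ embeds into $\mathfrak E$ with $\bar b\mapsto\bar a$. So the profile of $\bar b\bar b'$ is covered by the profiles of the tuples $\bar a\bar a'$. These are maximal, hence finitely many. By (W2), one of them contains it.

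*Auxiliary predicates.* Put
$$X^{\mathfrak E}=\{\bar a:\ \bar b\sqsubseteq\bar a\text{ for some }\bar b\in X^{\mathfrak D}\}.$$
Membership depends only on the profile of $\bar a$. Thus $X^{\mathfrak E}$ is defined by a finite disjunction of formulas $\theta_{F_I}$.

Let $\psi$ be existential and positive in the auxiliary predicates. If $\bar b\sqsubseteq\bar a$, then $\mathfrak D\models\psi(\bar b)$ implies $\mathfrak E\models\psi(\bar a)$. Indeed, property 3 transfers the witnesses, and property 1 transfers the literals and the auxiliary atoms. Conditional rules now hold in $\mathfrak E$ by the definition of $X^{\mathfrak E}$. Unconditional rules hold by property 2. ∎

### 5.3 Decision Procedure

The following is a standard consequence of Rabin's theorem.

**Lemma 13.** *If $\mathcal C$ is finitely axiomatised and tree-definable, then it is decidable whether a first-order sentence over $\tau$ and labels has a model over $\mathcal C$.*

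*Proof.* Conjoin the axiom of $\mathcal C$, relativise to a fresh label required to be non-empty, and replace each $R$ by $\eta_R$. A labelled forest satisfying the result yields a model over $\mathcal C$. Conversely, apply compactness to the translated diagram of a structure over $\mathcal C$. This shows that the $\eta_R$ define that structure on a subset of some labelled forest. It therefore suffices to decide satisfiability over countable labelled forests.

Let $U$ consist of the non-empty finite sequences of rationals, where $sq\le u$ iff $u$ has a prefix $sq'$ with $q\le q'$. This is a forest, and every countable forest embeds into it. To see this, add a least element, enumerate the nodes as $a_1,a_2,\dots$, and put $L_n=\{x:x\le a_n\}\setminus\bigcup_{m<n}L_m$. Each non-empty $L_n$ with $n>1$ branches off just after an initial segment of some earlier $L_m$. Insert a new point $p_n$ into $L_m$ at that place. Embed each enlarged chain into $\mathbb Q$ by a map $e_m$. Let $s_1$ be empty and $s_n=s_m\,e_m(p_n)$. Then send $x\in L_n$ to $s_n\,e_n(x)$.

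The forest $U$ is MSO-interpretable in the complete ternary tree: code rationals by binary words, and use the third letter as a separator. Quantifying over a subset of $U$ and its labels reduces the problem to Rabin's theorem [24]. ∎

*Proof of Theorem 4.* By Lemmas 10 and 11, it suffices to decide whether a rule system $\Theta$ has a model over $\mathcal C$. Run two searches in parallel.

- Search for a first-order refutation of $\Theta$ together with the axiom of $\mathcal C$. If one is found, reject.
- Enumerate existential definitions of the auxiliary predicates, substitute them into $\Theta$, and test the result by Lemma 13. If a test succeeds, accept.

Both answers are correct. If there is no model, the first search ends by the completeness theorem. If there is one, the second ends by Lemma 12. ∎

The procedure is uniform in the axiom of $\mathcal C$ and the formulas $\eta_R$. The class $\mathcal F_K$ is tree-definable, by labelling each node with its direction from its parent. This proves the satisfiability part of Theorem 5.

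## 6 Finite Satisfiability

Finite models can be enumerated, so we need certificates for their absence. These will be definable strategies in a game. We may assume $K\ge2$.

### 6.1 A Ramsey Lemma for Terms

The *shape* of a tuple in a labelled term is the isomorphism type of its closure under meets, with the tuple distinguished.

**Lemma 14.** *For every set $\mathcal L$ of terms there is a finite set $\Lambda$ with the following property. For all $B\in\mathcal L$ and $m,r\ge1$ there are a $\Lambda$-labelling of $B$ and a term $C\in\mathcal L$ such that, for every $\chi\colon C^m\to[r]$, some embedding $h\colon B\to C$ makes $\chi(h(\bar a))$ depend only on the shape of $\bar a$ in the labelled $B$.*

The proof combines a description of ideals of terms, in the spirit of [14], with a Ramsey argument in the style of Deuber [7].

**Families.** A *family* $F$ is given, inductively, by finitely many productions $a(F_1,\dots,F_j)$ with $j\in\{0,K\}$. Each $F_i$ is either the symbol $\Box$ or a previously defined *side family*. Every production has its own new letter $a$, and different occurrences of side families have disjoint alphabets.

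The set $F$ is the least one that contains $a(t_1,\dots,t_j)$ whenever all $t_i\in F_i$, with $\Box$ read as $F$. We require $F$ to be directed. Each letter is a copy of a letter of the original alphabet, and $\pi$ is the projection back.

**Claim 15.** *Every ideal $I$ of terms is the downward closure of $\pi(F)$ for some family $F$.*

*Proof.* We use induction on inclusion, by (W1). For a letter $f$ of arity $K$, the set $\{\bar t:f(\bar t)\in I\}$ is a finite union of products $J_1\times\dots\times J_K$ of ideals $J_i\subseteq I$, by (W2) and (W3). For each product create a production. Put $\Box$ where $J_i=I$, and a fresh copy of a family for $J_i$ elsewhere. Add a production for each letter of arity $0$ in $I$. By induction on terms, the generated set projects into $I$, and its projection is cofinal in $I$.

If some production has two boxes, the set is directed. Otherwise each generated term is a chain of one-box productions followed by a box-free production $e$. By (W2), the terms with one particular $e$ already have a cofinal projection. Discard the other box-free productions. The remaining set is directed: concatenate the two chains, and finish with $e$ applied to common upper bounds of its arguments. ∎

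A *figure* is a non-empty meet-closed substructure of a term. It has the form $a(A_1,\dots,A_j)$, where each $A_i$ is a figure or is empty. Figures have no non-trivial automorphisms. Write $C\to(B)^A_r$ if every $r$-colouring of the copies of $A$ in $C$ is constant on those inside some copy of $B$.

**Claim 16.** *For every family $F$, term $B\in F$, figure $A$ and $r\ge1$, there is $C\in F$ with $C\to(B)^A_r$.*

*Proof.* First let $A$ be a single node with letter $a$. We use induction on the construction of $F$.

*Case 1: $a$ is the letter of a production of $F$.* It suffices to treat two colours and iterate. By induction on $B'\in F$, we find $R(B')\in F$ such that every colouring of its $a$-nodes has a red copy of $B$ or a blue copy of $B'$. Then $R(B)$ is as required.

Let $B'=b(B'_1,\dots,B'_j)$. Put $R_i=R(B'_i)$ at box positions and $R_i=B_i'$ elsewhere. If $b\ne a$, then $b(R_1,\dots,R_j)$ works.

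If $b=a$, rebuild $B$ from the leaves upwards. At each $a$-node, use directedness to enlarge the $i$-th argument within its family so that it also embeds $R_i$. The result contains a copy of $B$ in which every $a$-node has a copy of $R_i$ in its $i$-th subtree, for all $i$. If this copy is not red, take a blue $a$-node in it. The copies of the $R_i$ in its subtrees either contain a red $B$ or complete that node to a blue $B'$.

*Case 2: $a$ belongs to the side family $G$ at position $i$ of a production with letter $b$.* Choose $B_0\in G$ that embeds the $i$-th arguments of all $b$-nodes of $B$. By induction, choose $C_0\in G$ with $C_0\to(B_0)^a_r$. Replace all those arguments by $C_0$, obtaining $B^+$. By Case 1, choose $C\to(B^+)^b_r$.

Consider a colouring of the $a$-nodes of $C$. If the $i$-th subtree of a $b$-node contains a monochromatic $B_0$, give that node the colour of one such copy. Colour the other $b$-nodes arbitrarily. In a copy of $B^+$ whose $b$-nodes have one colour, each $b$-node has a $B_0$ of that colour in its $i$-th subtree. Embedding the original arguments into these copies gives a monochromatic $B$.

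*Larger figures.* We now use induction on the size of $A=a(A_1,\dots,A_K)$, for all families at once. We first show, by induction on $B$, that its family contains a term $\hat B$ with this property: every $r$-colouring admits a copy of $B$ in which the colour of a copy of $A$ depends only on its root.

Let $B=b(B_1,\dots,B_j)$. If $b\neq a$, take $b(\hat B_1,\dots,\hat B_j)$. If $b=a$, a copy of $A$ at the root is a choice of a copy of each non-empty $A_i$ in the $i$-th argument. The claim holds for the $A_i$. So the usual product Ramsey argument enlarges the $\hat B_i$ within their families, in such a way that every colouring of these choices is constant inside suitable copies of the $\hat B_i$. Apply $b$ to the enlarged terms. Inside the resulting copies of the $\hat B_i$, the inner induction hypothesis deals with the remaining roots.

Finally, choose $B'\to(B)^a_r$ and let $C=\widehat{B'}$. In the copy of $B'$ just described, colour each $a$-node by the common colour of the copies of $A$ rooted there, arbitrarily if there are none. Then pass to a monochromatic $B$. ∎

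*Proof of Lemma 14.* The downward closure of $\mathcal L$ is a finite union of ideals, and $C$ can always be replaced by a larger term. So we may assume that $\mathcal L$ is an ideal. Take $F$ from Claim 15, and let $\Lambda$ be its alphabet.

Embed $B$ into $\pi(B')$ for some $B'\in F$, and label $B$ by the letters of $B'$. Apply Claim 16 successively, starting from $B'$, to all figures with at most $2m$ nodes. Here a copy of a figure is coloured by the restriction of $\chi$ to it. The projection of the last term is the required $C$. ∎

### 6.2 Certificates

By Lemmas 10 and 11, we must decide whether a rule system has a finite model over $\mathcal F_K$. Relativise it to a fresh label required to be non-empty, and include the labels in the letters. The question becomes whether some term expands to a model.

By conjoining rules and padding, we may assume that the only unconditional rule is $\forall\bar x\,\mathit{Init}(\bar x)$. We may also assume that each auxiliary $X$ has one rule $X(\bar x)\to\exists\bar y\,\psi_X$, with $\psi_X$ quantifier-free and $|\bar x\bar y|=m$.

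**The game.** Positions on a term $T$ are atoms $X(\bar a)$. In a round, Prover chooses $\bar b$ and a set $\Gamma$ of auxiliary atoms of $\psi_X$, such that $\psi_X(\bar a,\bar b)$ holds when exactly those atoms are read as true. Refuter chooses a member of $\Gamma$, whose instance is the next position. A player who cannot move loses, and Prover wins infinite plays.

A model gives Prover a strategy. Conversely, by positivity, Prover's winning positions satisfy the conditional rules. So $T$ fails to expand to a model iff Refuter wins from some $\mathit{Init}(\bar a)$.

This is a finite reachability game, so Refuter can play positionally. A positional strategy is a colouring of $T^m$, where a colour specifies a choice for every $X$ and non-empty $\Gamma$. On a labelled term, call the strategy *canonical* if colours depend only on shapes. For a fixed label set there are finitely many canonical strategies, and each is first-order definable.

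**The certificate.** For a finite set $\Lambda$ and $n\geq1$, let $\Phi_{\Lambda,n}$ say that every term has a tuple $\bar a$, a $\Lambda$-labelling and a canonical strategy under which:

1. any position reachable from a position $p$ in $n+1$ rounds is reachable from $p$ in between $1$ and $n$ rounds;
2. no position reachable from $\mathit{Init}(\bar a)$ in at most $n$ rounds allows $\Gamma=\emptyset$, or can recur within $n$ rounds.

This is an MSO statement about finite trees, so it is decidable [24]. If it holds, Refuter wins on every term, and there is no finite model.

Conversely, suppose that there is no finite model. Let $\mathcal L$ consist of the terms with a marked tuple $\bar a$ such that Refuter wins from $\mathit{Init}(\bar a)$. The marks are part of the letters. Take $\Lambda$ from Lemma 14.

Every term has a marking $B\in\mathcal L$. Apply the lemma to $B$, with $\chi$ a winning positional strategy on $C$. The embedding $h$ respects the marked tuple and maps plays to plays. Hence $\chi\circ h$ is a canonical winning strategy on the labelled $B$. It satisfies condition 2 for every $n$.

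Under a fixed canonical strategy, reachability in between $1$ and $n$ rounds is preserved by embeddings of labelled terms with two marked positions. By (W1), one $n$ satisfies condition 1 for all labelled terms and all canonical strategies. Thus $\Phi_{\Lambda,n}$ holds.

Searching in parallel for a finite model and for a true $\Phi_{\Lambda,n}$ decides finite satisfiability. This completes the proof of Theorem 5.

## 7 The Dichotomy

### 7.1 Reduction to Graphs

Let $\mathcal C$ be binary with relations $R_1,\dots,R_h$, where unary relations are represented by loops. For $\mathfrak D\in\mathcal C$, define a graph $G(\mathfrak D)$ on $D\times\{*,0,\dots,h\}$. Join $(v,*)$ to $(v,i)$ for $0\le i\le h$, and join $(u,0)$ to $(v,i)$ when $R_i(u,v)$ holds. Let $\mathcal G$ be the class of induced subgraphs of these graphs.

The class $\mathcal G$ is labelled wqo iff $\mathcal C$ is. In one direction, a labelled induced subgraph of $G(\mathfrak D)$ is recorded by a labelling of $\mathfrak D$, and embeddings lift. In the other, label vertices by their second coordinates. An embedding $G(\mathfrak D)\to G(\mathfrak D')$ then has the form $(v,i)\mapsto(g(v),i)$ for an embedding $g$.

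We need some graph notions. For disjoint vertex sets, $\mathrm{rk}(L,R)$ is the rank over $\mathbb F_2$ of the adjacency matrix between them. A set $W\subseteq V$ is *well-linked* if $\mathrm{rk}(Y,V\setminus Y)\ge\min(|W\cap Y|,|W\setminus Y|)$ for all $Y\subseteq V$.

An *$(m,r)$-pattern* is a graph on $[m]\times[r]$ with the following properties. Each *layer* $[m]\times\{j\}$ is a clique or an independent set. Distinct non-consecutive layers are completely adjacent or completely non-adjacent. For each $j<r$ there is ${\sim}\in\{=,\ne,<,\le,>,\ge\}$ such that $(i,j)$ is adjacent to $(i',j+1)$ iff $i\sim i'$. A hereditary class is *pattern-free* if, for some $m$ and $r$, it contains no $(m,r)$-pattern.

We use the following results about a hereditary graph class.

- **(F1)** [9] If it is labelled wqo, it has bounded clique-width.
- **(F2)** [5, 6] If it has bounded clique-width, it is tree-definable.
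- **(F3)** [8] If it has bounded clique-width and is not labelled wqo, then one existential formula, with finitely many labels, defines every finite path on a subset of some labelled member.
- **(F4)** [21] It has bounded clique-width iff it has bounded rank-width. Otherwise its members contain arbitrarily large well-linked sets.
- **(F5)** [9, Separator Lemma] If it is pattern-free, there is $k$ such that the following holds for every $m$. Any member with a sufficiently large vertex set $W$ has a vertex partition $P_1,\dots,P_m$ in which every part meets $W$ and $\mathrm{rk}(P_{<\alpha},P_{>\alpha})\le k$ for all $\alpha$. Here $P_{<\alpha}$ and $P_{>\alpha}$ are the unions of the earlier and the later parts.

*Proof of Theorem 6(1).* By (F1) and (F2), $\mathcal G$ is tree-definable. So is $\mathcal C$, because $\mathfrak D$ is first-order definable on $D\times\{*\}$ in the labelled $G(\mathfrak D)$.

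Finite axiomatisability goes back to Pouzet [22]. From each minimal finite non-member with at least two elements, delete an element $v$, and label every remaining $u$ by the atomic type of $(u,v)$. An embedding between two of the resulting labelled members extends to the non-members. By minimality it is an isomorphism. So there are only finitely many minimal non-members, and Theorem 4 applies. ∎

### 7.2 Defining Counters

Say that a data class *has counters* if there are finitely many labels and existential formulas $Z(\bar x)$ and $S(\bar x,\bar y)$ with the following property. For arbitrarily large $n$, some labelled member contains distinct tuples $\bar a_0,\dots,\bar a_n$ such that:

- $\bar a_0$ is the only tuple satisfying $Z$;
- for $i<n$, the only $S$-successor of $\bar a_i$ is $\bar a_{i+1}$;
- $\bar a_n$ has no $S$-successor.

Nothing is required of $S$ on other tuples.

**Lemma 17.** *Every binary data class that is not labelled wqo has counters.*

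*Proof.* It suffices to treat the graph class $\mathcal G$. Indeed, in a large $\mathfrak D$ we can label distinct elements $m_*,m_0,\dots,m_h$ and represent the vertex $(v,i)$ by the pair $(v,m_i)$. With further labels, any labelled induced subgraph of $G(\mathfrak D)$ is quantifier-free definable on these pairs. Counters for $\mathcal G$ therefore give counters for $\mathcal C$.

*Case 1: $\mathcal G$ is not pattern-free.* Take a $(2r,r)$-pattern, and put $p_1=1$ and $q_1=2r$. If layers $j$ and $j+1$ are related by $=$ or $\ne$, let $(p_{j+1},q_{j+1})=(p_j,q_j)$. Otherwise let $(p_{j+1},q_{j+1})=(p_j+1,q_j-1)$.

Keep only the vertices of the pairs $\bar a_j=((p_j,j),(q_j,j))$. Each vertex of $\bar a_{j+1}$ is adjacent to exactly one vertex of $\bar a_j$. A vertex at least two layers away from $\bar a_j$ is adjacent to both or to neither.

Label each vertex by its place in its pair and by its layer modulo $3$, and mark the first layer for $Z$. Let $S(\bar x,\bar y)$ say that $y_1$ and $y_2$ have the correct places, that their residue follows that of $x_1$, and that each is adjacent to exactly one of $x_1,x_2$. This gives counters.

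*Case 2: $\mathcal G$ is pattern-free.* We find a hereditary subclass of bounded clique-width that is not labelled wqo. Then (F3) gives paths, which become counters once we label their vertices by position modulo $3$ and mark the first one.

Take $k$ from (F5). A *decoration* of a graph gives each vertex $u$ a number $c(u)\in[2^k]$ and a set $g(u)\subseteq[2^k]$. For distinct $u$ and $v$, draw an arc $u\to v$ when the equivalence
$$u\text{ is adjacent to }v\iff c(u)\in g(v)\tag{$*$}$$
fails.

Suppose first that shortest directed paths in decorated members of $\mathcal G$ have unbounded length. Let $H_n$ be the graph induced on a shortest path $u_0\to\dots\to u_n$. For $j\ge i+2$, the pair $(u_i,u_j)$ satisfies $(*)$. So every cut between a prefix and the remaining suffix has rank at most $2^k+1$, and the $H_n$ have bounded rank-width.

Label $H_n$ by its decoration, and mark $u_0$ and $u_n$ by two further labels. For $n<n'$, an embedding of $H_n$ into $H_{n'}$ would give a directed path of length $n$ between the ends of $H_{n'}$, which is impossible. The induced subgraphs of the $H_n$ form the required subclass.

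Suppose now that all shortest directed paths have length at most $\Delta$. We show that $\mathcal G$ itself has bounded clique-width. Assume otherwise. Put $s=2^k+1$ and $n=2s+2\Delta$, and let $m$ be large. By (F4) and (F5), some member has a well-linked set $W$ and a partition $P_1,\dots,P_m$ as in (F5).

For each $\alpha$, choose $c_\alpha\colon P_{<\alpha}\to[2^k]$ so that two vertices have the same value iff they have the same neighbours in $P_{>\alpha}$. For $\alpha<\beta$ there is then a map $e_{\alpha\beta}\colon[2^k]\to[2^k]$ with $c_\beta=e_{\alpha\beta}\circ c_\alpha$ on $P_{<\alpha}$. By Ramsey's theorem, there are $\alpha_1<\dots<\alpha_n$ for which all these maps equal one map $e$.

Put $\alpha_0=1$ and $\alpha_{n+1}=m+1$, and let $Q_i$ be the union of the $P_\alpha$ with $\alpha_i\le\alpha<\alpha_{i+1}$. Define a decoration by
$$\begin{aligned}
c(u)&=e(c_{\alpha_{i+1}}(u))&&\text{for }u\in Q_i,\ i<n,\\
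g(v)&=\{c_{\alpha_{j-1}}(u):u\in P_{<\alpha_{j-1}}\text{ adjacent to }v\}&&\text{for }v\in Q_j,\ j\ge2,
\end{aligned}$$
and arbitrarily elsewhere.

Let $u\in Q_i$ and $v\in Q_j$ with $j\ge i+3$. Then $c(u)=c_{\alpha_{j-1}}(u)$ and $v\in P_{>\alpha_{j-1}}$, so $(*)$ holds. Thus an arc advances by at most two blocks.

Let $Y$ be the set of vertices reachable from $Q_0\cup\dots\cup Q_s$. It lies in $Q_0\cup\dots\cup Q_{s+2\Delta}$. Hence both $Y$ and its complement contain at least $s$ vertices of $W$. No arc leaves $Y$, so the neighbours of $u\in Y$ outside $Y$ depend only on $c(u)$. The cut therefore has rank at most $2^k<s$. This contradicts well-linkedness. ∎

### 7.3 Undecidability

*Proof of Theorem 6(2).* Take $Z$ and $S$ from Lemma 17, with labels read as free unary predicates and $=$ as $\approx$. Extend $\approx$ to tuples componentwise.

The fixed constraint says that $\approx$-equivalent elements have the same labels and that all $Z$-tuples are $\approx$-equivalent. With a private predicate $Y$, it also contains
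$$\begin{aligned}
Z(\bar x)&\to Y(\bar x),\\
Y(\bar x)\wedge S(\bar x,\bar y)&\to Y(\bar y),\\
Y(\bar x)\wedge S(\bar x,\bar y)\wedge Z(\bar y)&\to\bot,\\
Y(\bar x)\wedge S(\bar x,\bar y)\wedge S(\bar x,\bar z)\wedge\bar y\not\approx\bar z&\to\bot,\\
Y(\bar x)\wedge Y(\bar y)\wedge S(\bar x,\bar z)\wedge S(\bar y,\bar z)\wedge\bar x\not\approx\bar y&\to\bot.
\end{aligned}$$
Expanding the existential premises into disjunctive normal form gives a constraint as in Definition 2. The structures of Lemma 17 satisfy it.

In any model with a $Z$-tuple, the data tuples reachable from it by $S$ form a sequence without repetitions, in which the next tuple is the only successor. We identify these tuples with their positions in the sequence.

Given a deterministic two-counter machine, require $\exists\bar x\,(Z(\bar x)\wedge Q_{q_0}(\bar x,\bar x))$, and require $Q_q$ to be empty for the halting state. An increment of the first counter becomes
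$$Q_q(\bar x,\bar y)\to\exists\bar u\,(S(\bar x,\bar u)\wedge Q_{q'}(\bar u,\bar y)).$$
A test-and-decrement finds the predecessor by counting up from zero:
$$\begin{aligned}
Q_q(\bar x,\bar y)&\to\exists\bar u\,\Big(Z(\bar u)\wedge\big((\bar u\approx\bar x\wedge Q_{q'}(\bar x,\bar y))\vee(\bar u\not\approx\bar x\wedge D_q(\bar x,\bar y,\bar u))\big)\Big),\\
D_q(\bar x,\bar y,\bar u)&\to\exists\bar v\,\Big(S(\bar u,\bar v)\wedge\big((\bar v\approx\bar x\wedge Q_{q''}(\bar u,\bar y))\vee(\bar v\not\approx\bar x\wedge D_q(\bar x,\bar y,\bar v))\big)\Big).
\end{aligned}$$
The second counter is treated symmetrically. The universal closures are guarded by the free predicates $Q_q$ and $D_q$.

By induction along the run, every model represents every configuration reached. So the sentence is unsatisfiable if the machine halts. If the run repeats a configuration, its counters are bounded, and a sufficiently long counter from Lemma 17 gives a finite model. These two sets of machines are recursively inseparable, so both problems are undecidable.

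For a graph class of bounded clique-width, apply (F3) directly. The resulting $S$ is an injective partial function on the whole structure, and the $Z$-element has no predecessor. We can then drop the two implications with head $Y$ and delete $Y$ from the others. The constraint becomes first-order. ∎

## 8 Related Work

**Equivalence relations.** The closest work is [10]. Theorem 6 contains its decidability result, though not its exact complexity bounds. Our labels $X_\alpha$ play the role of its class-sorts, and Lemma 12 replaces its elimination of levels. Maslov's class with one equivalence is treated in [11].

**Two-variable logics.** With two variables, decidability is known for nested equivalences and nested total preorders [12], for finite trees with free binary relations [3], and for a tree order combined with a linear order [28]. These logics allow equality of elements, but they cannot demand a common witness for a pair.

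**Concrete domains.** Description logics with concrete domains, such as those of [20], compare the data values of nearby elements. In our logics, data atoms may serve as guards, and constraints restrict the data structure globally.

**Well-quasi-orders.** Lasota [19] conjectured that well-quasi-ordering marks the decidability border for Petri nets with homogeneous data. Theorem 6 is a statement of this kind for guarded logic, without a homogeneity assumption. The rank argument in Lemma 17 follows the strategy of [9], with a bound on directed distances in place of well-quasi-ordering. The use of Ramsey theory to make a strategy canonical is modelled on the canonical functions of [4].

## 9 Concluding Remarks

**Complexity.** Our procedures come with no explicit upper bound. The exact complexity for directed forests remains open, as does the complexity for each fixed $K$.

**Constraints.** The decidability results hold with or without constraints. The undecidability half of Theorem 6 uses one fixed constraint. For graph classes, our proof needs recursion in it only when the class is not pattern-free. We do not know whether first-order constraints always suffice, and we do not classify the logic without constraints.

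**Finite models and higher arities.** We decided finite satisfiability only for directed forests. We expect it to be decidable for every labelled wqo binary class. For higher arities, Lemma 12 holds as stated, but our proof of the dichotomy relies on results about graphs.

## References

1. S. A. Adeleke, P. M. Neumann. Relations related to betweenness: their structure and automorphisms. *Mem. Amer. Math. Soc.* 131, 1998.
2. H. Andréka, J. van Benthem, I. Németi. Modal languages and bounded fragments of predicate logic. *J. Philos. Logic* 27, 1998.
3. B. Bednarczyk, W. Charatonik, E. Kieroński. Extending two-variable logic on trees. *CSL*, 2017.
4. M. Bodirsky, M. Pinsker, T. Tsankov. Decidability of definability. *J. Symb. Logic* 78, 2013.
5. T. Colcombet. A combinatorial theorem for trees. *ICALP*, 2007.
6. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic*. Cambridge University Press, 2012.
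7. W. Deuber. A generalization of Ramsey's theorem for regular trees. *J. Combin. Theory Ser. B* 18, 1975.
8. M. Dumas, A. Lopez. Well-quasi-ordered classes of bounded clique-width. *LICS*, 2026. arXiv:2601.18571.
9. J. Duron, N. Mählmann, S. Toruńczyk. Hereditary 2-WQO graph classes have bounded clique-width. arXiv:2607.10939, 2026.
10. O. Fiuk. The Guarded Fragment with nested equivalences. *LICS*, 2026. arXiv:2605.15072.
11. O. Fiuk. Maslov's class K with equivalence. arXiv:2610.06493, 2026.
12. O. Fiuk, E. Kieroński, V. Michielini. Two-variable logic for hierarchically partitioned and ordered data. *KR*, 2025.
13. W. Goldfarb. The unsolvability of the Gödel class with identity. *J. Symb. Logic* 49, 1984.
14. J. Goubault-Larrecq, S. Schmitz. Deciding piecewise testable separability for regular tree languages. *ICALP*, 2016.
15. E. Grädel. On the restraining power of guards. *J. Symb. Logic* 64, 1999.
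16. G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2, 1952.
17. E. Kieroński, S. Rudolph. Finite model theory of the triguarded fragment and related logics. *LICS*, 2021.
18. J. B. Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. *Trans. Amer. Math. Soc.* 95, 1960.
19. S. Lasota. Decidability border for Petri nets with data: WQO dichotomy conjecture. *Petri Nets*, 2016.
20. C. Lutz, M. Miličić. A tableau algorithm for description logics with concrete domains and general TBoxes. *J. Autom. Reasoning* 38, 2007.
21. S. Oum, P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B* 96, 2006.
22. M. Pouzet. Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation. *C. R. Acad. Sci. Paris Sér. A* 274, 1972.
23. M. Pouzet. Modèle universel d'une théorie $n$-complète: modèle uniformément préhomogène. *C. R. Acad. Sci. Paris Sér. A* 274, 1972.
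24. M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. Amer. Math. Soc.* 141, 1969.
25. S. Rudolph, M. Šimkus. The triguarded fragment of first-order logic. *LPAR*, 2018.
26. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8, 2016.
27. W. Szwast, L. Tendera. The guarded fragment with transitive guards. *Ann. Pure Appl. Logic* 128, 2004.
28. S. Toruńczyk, T. Zeume. Register automata with extrema constraints, and an application to two-variable logic. *Log. Methods Comput. Sci.* 18, 2022.
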